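\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title[Tails of a model for the Riemann zeta function]{A short proof of the tail bounds for a random multiplicative model of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aymone--Heap--Zhao on the tails of $\sum_{n\leqs T}f(n)/\sqrt n$, where $f$ is a Steinhaus random multiplicative function. The proof covers the full range of their theorem, and shows that their Gaussian lower bound has the correct order of magnitude. It compares the sum directly with its Euler product, by means of a telescoping identity and an average over roots of unity.
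\end{abstract}
\maketitle

\section{Introduction}

In this paper we revisit the large values of a random model for the Riemann zeta function. Let $(\theta_p)_p$ be independent angles, indexed by the primes and uniform on $[0,2\pi]$. The Steinhaus random multiplicative function is the completely multiplicative function with $f(p)=e^{i\theta_p}$. Its values $f(n)$ are orthonormal and imitate $n^{-it}$ for a random large $t$. This led Aymone--Heap--Zhao \cite{AHZ} to study
\[
M_f(T)=\sum_{n\leqs T}\frac{f(n)}{\sqrt n}
\]
in place of $\zeta(\tfrac12+it)$ at height $T$. Our aim is a simple proof of their main result \cite[Theorem 1]{AHZ}, in the following form. Here $\log_j$ is the $j$-fold iterated logarithm.

\begin{thm}\label{dist thm}
Let $h(T)\to\infty$. Uniformly for $(\log_2T)^{1/2}\log_3T\leqs V\leqs \log T/(\log_2T)^{h(T)}$,
\begin{equation}\label{large}
\PP\big(|M_f(T)|\geqs e^V\big)=\exp\bigg(-(1+o(1))\frac{V^2}{\log((\log T)/V)}\bigg).
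\end{equation}
For fixed $L>0$, $V=L\sqrt{\tfrac12\log_2T}$ and $T$ large in terms of $L$, we have
\begin{equation}\label{small}
\PP\big(|M_f(T)|\geqs e^V\big)\asymp\int_L^\infty e^{-x^2/2}dx
\end{equation}
with absolute implied constants.
\end{thm}

\begin{rem}
Only the lower bound in \eqref{small} appears in \cite{AHZ}. The upper bound is a by-product of our argument.
\end{rem}

The principal application in \cite{AHZ} is an analogue of the conjecture of Farmer--Gonek--Hughes \cite{FGH} on the maximum of the zeta function.

\begin{cor}\label{max cor}
Let $f_1,\ldots,f_N$ be independent copies of $f$, with $N=\lfloor T\log T\rfloor$. With probability $1-o(1)$,
\[
\max_{j\leqs N}|M_{f_j}(T)|=\exp\Big((1+o(1))\sqrt{\tfrac12\log T\log_2T}\Big).
\]
\end{cor}

The original proof of \eqref{large} recovers the tails from upper and lower bounds for real moments of $|M_f(T)|$. These depend on Weissler's hypercontractive inequality, on the high moment bounds of Brevig--Heap \cite{BH}, and on a uniform version of Gerspach's theorem on low moments \cite{G}. The last is the deepest input. It uses Harper's reduction \cite{Har} to integrals of random Euler products, which involves smoothing, a sieve and Parseval's identity, and then estimates fractional moments of these integrals scale by scale. The lower bound in \eqref{small} requires a second reduction of this kind. Gorodetsky--Wong \cite{GW} have since shortened Harper's reduction for the unweighted sum, but the later work on weighted sums that we know of \cite{AGH,GL,Ham,Hardy} still passes through such integrals.

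We need none of these results. Let $S(y)$ be the set of $y$-smooth numbers, and for $\Re s>-1/2$ put
\[
F_y(s)=\prod_{p\leqs y}\Big(1-\frac{f(p)}{p^{1/2+s}}\Big)^{-1}=\sum_{n\in S(y)}\frac{f(n)}{n^{1/2+s}},\qquad F_y=F_y(0).
\]
The work on low moments is replaced by an identity.

\begin{thm}\label{identity thm}
Let $T\geqs 3$ and $y_j=\exp(2^{j-1})$, and let $J$ be least with $y_J\geqs T$. Then
\[
M_f(T)=\sum_{j=0}^JF_{y_j}D_j,
\]
where $D_j$ is independent of $F_{y_j}$, $D_J=1$, and $\EE|D_j|^2\ll1$ uniformly in $j$ and $T$.
\end{thm}

Theorem \ref{identity thm} gives the upper bound in \eqref{large} for $V$ up to about $\log_2T$, and Perron's formula gives it thereafter. For the lower bound we multiply every $f(p)$ with $p>y$ by the same root of unity. This preserves the law of $M_f(T)$, and the average of a few such rotations is very nearly $F_y$. So when $F_y$ is large, one of a few copies of $M_f(T)$ is large. Since $\log|F_y|$ is a sum of independent variables, the rest is classical probability.

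The closest precedent for Theorem \ref{identity thm} is the extraction of partial Euler products from the Parseval integral by Gerspach \cite{G} and Hardy \cite{Hardy}; see also Atherfold--Gerspach--Hamdan \cite{AGH} for the Rademacher case. Our identity is an exact form of their picture, obtained by telescoping as in Buchstab's identity. Comparison with the Euler product for higher moments is due to Bondarenko--Heap--Seip \cite{BHS}. Rankin's trick on smooth numbers and the inequality $d_k^2\leqs d_{k^2}$ are both used in \cite{AHZ}. Rotating variables is the standard way to isolate a homogeneous part of a polynomial, and Harper \cite{Har} uses a change of sign on the largest primes in a similar spirit. Lemma \ref{euler tail lem} is the usual change of measure of large deviation theory, with a density resembling Soundararajan's resonator \cite{S}.

Beyond basic analysis, we quote only the following facts. The first is Mertens' pair of estimates $\sum_{p\leqs x}1/p=\log_2x+O(1)$ and $\sum_{p\leqs x}(\log p)/p\ll\log x$ for $x\geqs2$. For \eqref{small} we also use the central limit theorem for independent, uniformly bounded variables with divergent total variance, and Doob's inequality $\|\max_{j\leqs J}Y_j\|_2\leqs2\|Y_J\|_2$ for a non-negative submartingale $(Y_j)$; see \cite{Sh}. Here $\|Y\|_q=(\EE|Y|^q)^{1/q}$.

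\section{Proof of Corollary \ref{max cor}}

We recall the deduction from \cite{AHZ}. For $V=c\sqrt{\tfrac12\log T\log_2T}$ with $c>0$ fixed, the probability in \eqref{large} is $T^{-c^2+o(1)}$. Hence all $N$ sums have modulus below $e^V$ with probability $(1-T^{-c^2+o(1)})^N$. This tends to $1$ when $c>1$ and to $0$ when $c<1$. \qed

\section{Moment bounds}

From now on we write
\[
M=M_f(T),\qquad M_y=\sum_{n\leqs T,\ n\in S(y)}\frac{f(n)}{\sqrt n}.
\]
An integer is \emph{$y$-rough} if it has no prime factor $p\leqs y$.

\subsection{Proof of Theorem \ref{identity thm}}

Let $R_j$ be the sum of $f(n)/\sqrt n$ over the $y_j$-rough $n\leqs T$. Since $y_0<2$ and $y_J\geqs T$, we have $F_{y_0}R_0=M$ and $R_J=1$. The identity therefore holds by telescoping, with $D_J=1$ and
\[
D_j=R_j-\frac{F_{y_{j+1}}}{F_{y_j}}R_{j+1}\qquad(0\leqs j<J).
\]
This involves only the primes $p>y_j$, so it is independent of $F_{y_j}$.

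Fix $j<J$ and put $w=y_{j+1}=y_j^2\geqs e$. Every $y_j$-rough integer factors uniquely as $ab$, where the prime factors of $a$ lie in $(\sqrt w,w]$ and $b$ is $w$-rough. The first term of $D_j$ is the sum of $f(ab)/\sqrt{ab}$ over $ab\leqs T$, and the second is the same sum over all $a$ and all $b\leqs T$. By orthogonality,
\[
\EE|D_j|^2=\sum_a\frac1a\sum_{T/a<b\leqs T}\frac1b.
\]
As $b$ runs through the inner sum and $c$ through the positive integers up to $w$, the products $bc$ are distinct and lie in $(T/a,Tw]$. Hence
\[
\log w\sum_{T/a<b\leqs T}\frac1b\leqs\sum_{c\leqs w}\frac1c\sum_{T/a<b\leqs T}\frac1b\leqs\sum_{T/a<n\leqs Tw}\frac1n\leqs1+\log(aw).
\]
By Mertens' estimates, it follows that
\[
\EE|D_j|^2\leqs\sum_a\frac1a\Big(2+\frac{\log a}{\log w}\Big)
=\prod_{\sqrt w<p\leqs w}\Big(1-\frac1p\Big)^{-1}\bigg(2+\frac1{\log w}\sum_{\sqrt w<p\leqs w}\frac{\log p}{p-1}\bigg)\ll1.
\]
This proves the theorem. \qed

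\subsection{Euler products}

Let $d_k$ be the multiplicative function with $d_k(p^m)=\prod_{i=0}^{m-1}\frac{k+i}{1+i}$.

\begin{lem}\label{euler lem}
For real $k>0$ and $\sigma=\Re s>-1/2$,
\[
\EE|F_y(s)|^{2k}=\sum_{n\in S(y)}\frac{d_k(n)^2}{n^{1+2\sigma}}\leqs\prod_{p\leqs y}\Big(1-\frac1{p^{1+2\sigma}}\Big)^{-k^2}.
\]
If $y\geqs100$ and $\sigma\geqs-1/\log y$, this is at most $(C\log y)^{k^2}$ for an absolute constant $C$.
\end{lem}

\begin{proof}
The equality is orthogonality applied to $F_y(s)^k=\sum_{n\in S(y)}d_k(n)f(n)n^{-1/2-s}$. Since $(k+i)^2\leqs(k^2+i)(1+i)$, we have $d_k(n)^2\leqs d_{k^2}(n)$, which gives the inequality. The last claim follows from Mertens' estimates, as $p^{2/\log y}=1+O(\log p/\log y)$ for $p\leqs y$.
\end{proof}

\begin{lem}\label{rankin lem}
If $y=T^{1/u}\geqs100$ and $m$ is a positive integer, then
\[
\EE|F_y-M_y|^{2m}\leqs e^{-2mu}(C\log y)^{m^2}.
\]
\end{lem}

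\begin{proof}
We have $(F_y-M_y)^m=\sum c(n)f(n)/\sqrt n$, where $0\leqs c(n)\leqs d_m(n)$ and the sum is over $n\in S(y)$ with $n>T^m$. So the moment is at most
\[
\sum_{n\in S(y)}\frac{d_m(n)^2}{n}\Big(\frac n{T^m}\Big)^{2/\log y}.
\]
Now apply Lemma \ref{euler lem} with $\sigma=-1/\log y$.
\end{proof}

\subsection{Small $k$}

\begin{lem}\label{low lem}
For large $T$, uniformly in $0<k\leqs1$, we have $\EE|M|^{2k}\ll(\log_2T)^3(\log T)^{k^2}$.
\end{lem}

\begin{proof}
Theorem \ref{identity thm} gives $|M|\leqs(J+1)\max_j|F_{y_j}D_j|$, so by independence
\[
\EE|M|^{2k}\leqs(J+1)^{2}\sum_{j=0}^J\EE|F_{y_j}|^{2k}\,\EE|D_j|^{2k}.
\]
Here $J\ll\log_2T$ and $\EE|D_j|^{2k}\leqs(\EE|D_j|^2)^k\ll1$. Since $y_j<T^2$, Lemma \ref{euler lem} gives $\EE|F_{y_j}|^{2k}\ll(\log T)^{k^2}$.
\end{proof}

\begin{rem}
For fixed $k$ the bounds $\EE|F_{y_j}D_j|^{2k}\ll2^{jk^2}$ grow geometrically. Summing them by subadditivity if $k\leqs1/2$, and by Minkowski's inequality if $1/2<k\leqs1$, recovers Gerspach's bound $\EE|M|^{2k}\ll_k(\log T)^{k^2}$.
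\end{rem}

\section{Tail bounds: Proof of Theorem \ref{dist thm}}

In the first two subsections $T$ is large, $V$ lies in the range of \eqref{large}, and all estimates are uniform in $V$. Put
\[
\ell=\log\frac{\log T}V,\qquad k=\frac V\ell,
\]
so that the right side of \eqref{large} is $e^{-(1+o(1))kV}$. The hypothesis on $V$ gives
\begin{equation}\label{range}
\ell\leqs\log_2T=o(V^2),\qquad\log_2V\leqs\log_3T=o(\ell),\qquad\log V=o(kV).
\end{equation}
For the last of these, note that $V^2/\log V$ is increasing, and is at least $\log_2T\log_3T$ at the left end of the range.

\subsection{Medium and large range: upper bounds}

\begin{lem}\label{upper lem}
We have $\PP(|M|\geqs e^V)\leqs e^{-(1+o(1))kV}$.
\end{lem}

\begin{proof}
If $k\leqs1$ then $V\leqs\log_2T$, so $\ell\sim\log_2T$. By Markov's inequality, Lemma \ref{low lem} and \eqref{range}, the probability is
\[
\ll V^6e^{-2kV+(1+o(1))k^2\ell}=e^{-(1+o(1))kV}.
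\]

If $k>1$, put $N=\lfloor T\rfloor$, $\delta=e^{-V^2}$ and $\sigma=k/\log T=1/(\ell e^\ell)$, and let
\[
\widetilde M=\frac1{2\pi i}\int_{(\sigma)}F_T(s)N^s\,\frac{e^{\delta s}-1}{\delta s^2}\,ds.
\]
Recall that $\frac1{2\pi i}\int_{(\sigma)}x^ss^{-2}ds=\max(\log x,0)$. So $\widetilde M$ is the sum of $f(n)/\sqrt n$ over $n\in S(T)$ with weights in $[0,1]$, which equal $1$ for $n\leqs N$ and $0$ for $n>Ne^\delta$. Therefore
\[
\EE|M-\widetilde M|^2\leqs\sum_{N<n\leqs Ne^\delta}\frac1n\leqs\delta.
\]
Since $|e^{\delta s}-1|\ll\min(\delta|s|,1)$ on the line of integration,
\[
\int_{(\sigma)}\frac{|e^{\delta s}-1|}{\delta|s|^2}\,|ds|\ll\log\frac1{\sigma\delta}\ll V^2.
\]
Minkowski's inequality and Lemma \ref{euler lem}, with $\zeta(1+2\sigma)\leqs1/\sigma$, now give
\[
\|\widetilde M\|_{2k}\ll V^2\,T^\sigma\zeta(1+2\sigma)^{k/2}\leqs V^2e^k(\ell e^\ell)^{k/2}=e^{V/2+o(V)}.
\]
If $|M|\geqs e^V$ then $|\widetilde M|\geqs e^V/2$ or $|M-\widetilde M|\geqs1$. By Markov's inequality,
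\[
\PP(|M|\geqs e^V)\leqs\big(2e^{-V}\|\widetilde M\|_{2k}\big)^{2k}+\delta\leqs e^{-(1+o(1))kV}.\qedhere
\]
\end{proof}

\subsection{Medium and large range: lower bounds}

We first pass from $M$ to its smooth part. The second assertion below is needed only in the small range.

\begin{lem}\label{rotation lem}
Let $y=T^{1/u}$ with $u\geqs1$. For every $x>0$,
\[
\PP(|M_y|\geqs x)\leqs(u+1)\,\PP(|M|\geqs x).
\]
Also $\EE\phi(M_y)\leqs\EE\phi(M)$ for every continuous subharmonic $\phi:\mathbb C\to\mathbb R$.
\end{lem}

\begin{proof}
Let $P(z)$ be the result of replacing $f(p)$ by $zf(p)$ in $M$ for all $p>y$. An integer $n\leqs T$ has at most $u$ prime factors above $y$, counted with multiplicity, so $P$ is a polynomial of degree at most $u$. With $q=\lfloor u\rfloor+1$ we thus have
\[
M_y=P(0)=\frac1q\sum_{z^q=1}P(z).
\]
If $|M_y|\geqs x$, then $|P(z)|\geqs x$ for one of these $q$ values of $z$. For each fixed $z$ on the unit circle $P(z)$ has the same law as $M$, so the union bound gives the first claim. For the second, take expectations in $\phi(P(0))\leqs\frac1{2\pi}\int_0^{2\pi}\phi(P(e^{it}))\,dt$.
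\end{proof}

Next we treat the Euler product. Write
\begin{equation}\label{log F}
\log|F_y|=\sum_{p\leqs y}X_p,\qquad X_p=\sum_{r\geqs1}\frac{\cos(r\theta_p)}{rp^{r/2}}.
\end{equation}
The $X_p$ are independent, with $X_p\ll p^{-1/2}$, $\EE X_p=0$ and $\EE X_p^2=1/(2p)+O(p^{-2})$.

\begin{lem}\label{euler tail lem}
If $\log_2y\sim\ell$, then $\PP(|F_y|\geqs e^{V+1})\geqs e^{-(1+o(1))kV}$.
\end{lem}

\begin{proof}
Call this event $\mathcal A$ and fix $0<\epsilon<1$. By \eqref{range}, $\lambda:=\sum_{V^2<p\leqs y}1/p\sim\ell$. Let $\QQ$ be the probability measure with density
\[
W=\prod_{V^2<p\leqs y}(1+a_p\cos\theta_p),\qquad a_p=\frac{2(1+\epsilon)V}{\lambda\sqrt p}\leqs\frac4\lambda=o(1).
\]
Under $\QQ$ the angles remain independent. By \eqref{log F}, $\log|F_y|$ now has mean
\[
\sum_{V^2<p\leqs y}\frac{a_p}{2\sqrt p}=(1+\epsilon)V
\]
and variance $\ll\sum_{p\leqs y}1/p\ll\ell=o(V^2)$. Hence $\QQ(\mathcal A)=1-o(1)$ by Chebyshev's inequality, and in particular $\PP(\mathcal A)>0$. Since $(1+x)\log(1+x)=x+x^2/2+O(|x|^3)$ for small $x$,
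\[
\EE_\QQ\log W=(1+o(1))\sum_{V^2<p\leqs y}\frac{a_p^2}4=\big((1+\epsilon)^2+o(1)\big)kV.
\]
Let $g$ equal $1/\PP(\mathcal A)$ on $\mathcal A$ and $1$ elsewhere. By Jensen's inequality,
\[
\QQ(\mathcal A)\log\frac1{\PP(\mathcal A)}-\EE_\QQ\log W=\EE_\QQ\log\frac gW\leqs\log\EE g\leqs\log2.
\]
Thus $\log(1/\PP(\mathcal A))\leqs((1+\epsilon)^2+o(1))kV$, and $\epsilon$ may be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of \eqref{large}]
By Lemma \ref{upper lem}, only the lower bound remains. Take $m=\lceil k\rceil$, $u=2m\ell$ and $y=T^{1/u}$. Then $2V\leqs u\leqs2(V+\ell)$. It follows that $u+1\leqs V^2$, and that $\log_2y=\ell-\log(u/V)$ is at most $\ell$ and asymptotic to $\ell$. By Lemma \ref{rankin lem},
\[
\PP(|F_y-M_y|\geqs1)\leqs e^{-4m^2\ell}(Ce^\ell)^{m^2}\leqs e^{-2m^2\ell}\leqs e^{-2kV}.
\]
Lemmas \ref{rotation lem} and \ref{euler tail lem} then give
\[
V^2\,\PP(|M|\geqs e^V)\geqs\PP(|M_y|\geqs e^V)\geqs\PP(|F_y|\geqs e^{V+1})-e^{-2kV}\geqs e^{-(1+o(1))kV}.
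\]
Finally, $V^2=e^{o(kV)}$ by \eqref{range}.
\end{proof}

\subsection{Small range}

Here we cannot afford to lose the factor $u+1$, so we apply the second moment method to a truncation of $\log|M|$. Put $\Delta=\sqrt{\tfrac12\log_2T}$, and for real $L$ let
\[
\phi_L(z)=\max\Big(\frac{\log|z|}\Delta-L,\,0\Big),\qquad I_r(L)=\frac1{\sqrt{2\pi}}\int_L^\infty(x-L)^re^{-x^2/2}dx.
\]

\begin{lem}\label{log lem}
For fixed real $L$ we have $\EE\phi_L(M)^2\leqs4I_2(L)+o(1)$. If $L\geqs0$, then also $\EE\phi_L(M)\geqs I_1(L)+o(1)$.
\end{lem}

\begin{proof}
Suppose that $\log_2y\sim\log_2T$. By \eqref{log F} and the central limit theorem, $\Delta^{-1}\log|F_y|$ tends in law to a standard Gaussian. Lemma \ref{euler lem} gives $\EE|F_y|^{1/\Delta}\ll1$, so the variables $\phi_L(F_y)^2$ are uniformly integrable. Hence
\begin{equation}\label{clt}
\EE\phi_L(F_y)^r=I_r(L)+o(1)\qquad(r=1,2).
\end{equation}

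For the first claim let $Z=\sum_{j=0}^J|D_j|\geqs1$. Theorem \ref{identity thm} gives $|M|\leqs Z\max_j|F_{y_j}|$, so
\[
\phi_L(M)\leqs\max_{j\leqs J}\phi_L(F_{y_j})+\Delta^{-1}\log Z.
\]
Since $\log Z\leqs4Z^{1/4}$, we have $\|\log Z\|_2\leqs4(\EE Z)^{1/4}\ll J^{1/4}=o(\Delta)$. By \eqref{log F} the sequence $\log|F_{y_j}|$ is a martingale, so $\phi_L(F_{y_j})$ is a non-negative submartingale. The claim follows from Doob's inequality and \eqref{clt} with $y=y_J$.

For the second claim take $y=T^{1/\log_2T}$, so that $\EE|F_y-M_y|^2=o(1)$ by Lemma \ref{rankin lem}. The function $\phi_L$ is subharmonic, and for $L\geqs0$ it is Lipschitz with constant $1/\Delta$. By Lemma \ref{rotation lem} and \eqref{clt},
\[
\EE\phi_L(M)\geqs\EE\phi_L(M_y)=\EE\phi_L(F_y)+o(1)=I_1(L)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{small}]
Uniformly for $L\geqs-1$ and $r=0,1,2$,
\[
I_r(L)=\frac{e^{-L^2/2}}{\sqrt{2\pi}}\int_0^\infty t^re^{-Lt-t^2/2}dt\asymp\frac{e^{-L^2/2}}{(2+L)^{r+1}}.
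\]
Fix $L>0$ and let $V=L\Delta$. As $\phi_L(M)$ vanishes when $|M|<e^V$, the Cauchy--Schwarz inequality and Lemma \ref{log lem} give
\[
\PP(|M|\geqs e^V)\geqs\frac{(\EE\phi_L(M))^2}{\EE\phi_L(M)^2}\geqs\frac{I_1(L)^2}{4I_2(L)}+o(1)\gg I_0(L).
\]
For the other direction put $\eta=1/(2+L)$. If $|M|\geqs e^V$ then $\phi_{L-\eta}(M)\geqs\eta$, so
\[
\PP(|M|\geqs e^V)\leqs4\eta^{-2}I_2(L-\eta)+o(1)\ll I_0(L).
\]
This completes the proof of Theorem \ref{dist thm}.
\end{proof}

\end{document}
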